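# Perturbation theory to all orders for ac-driven interfaces in random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a $D$-dimensional elastic interface on a lattice, driven through quenched disorder of strength $u$ by a periodic force. For forces that change sign after half a period, we prove that every order of the expansion of the mean velocity in $u$ converges to a periodic function whenever $D\ge4$. This proves the regularity argued by Schütze for $D>4$ and refutes the failure he reported at $D=4$. For $D\le3$ we obtain the optimal growth exponent of the high orders. The symmetry of the force is essential: a biharmonic drive produces unbounded terms in every dimension $D\ge4$. An expansion around the mean trajectory removes them. Finally, we prove that the expansion approximates the exact dynamics up to times $u^{-K}$, where $K$ is arbitrary for $D\ge4$ and $K<4/(4-D)$ otherwise.

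## I. Introduction

Domain walls in disordered ferroic materials are commonly modelled as elastic interfaces in a quenched random force field. For a constant drive, the expansion in the disorder strength goes back to Refs. [2,3] and underlies the renormalisation group theory of depinning [4–6]. For an oscillating drive, Glatz, Nattermann and Pokrovsky [7] used its lowest self-consistent order to discuss the velocity hysteresis.

The closest earlier work is that of Schütze [1], who asked whether the higher orders of the mean velocity are *regular*, that is, bounded in time. From one family of graphs he concluded that they are not for $D\le4$. For $D>4$ he sketched a cancellation scheme and stated that it falls short of a proof. He also treated the mean-field model, which was studied further in Ref. [8]. We know of no later all-order result for the ac-driven problem in finite dimension.

We prove the following.

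1. For a symmetric drive, all orders are regular for $D\ge4$, including $D=4$. They approach periodic functions at the rate $t^{1-D/2}$, up to an arbitrarily small loss in the exponent.
2. For $D\le3$, the order $n$ is $O(1+t^{n(4-D)/4-1+\epsilon})$. For even $n$ with $n(4-D)>4$, this exponent cannot be lowered within our class of disorder.
3. For $D\ge4$ and an asymmetric drive with nonzero second-order drift, the order $2\lceil D/2\rceil$ diverges. The argument of Ref. [1] never uses the symmetry of the drive, so it cannot be completed as sketched.
4. The truncated series approximates the exact solution on long time scales. For $D\ge4$, a self-consistent version does so for every bounded drive.

Several ingredients are borrowed. Expanding around the mean trajectory and exploiting the statistical shift invariance of the disorder are standard in pinning theory [4–7]. The scale-by-scale effective force follows the approach of Kupiainen [9] and Duch [10] to singular stochastic equations. We apply it to large scales and recentre the force at every scale. The comparison argument is a form of Middleton's no-passing rule [11]. Drift under biharmonic forcing is a familiar ratchet effect [12,13]. Related power counting for the linear Anderson model in four dimensions appears in Refs. [14,15]. The estimates we need are proved below.

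Section II treats the perturbation series, and Sec. III its relation to the exact dynamics. The technical proofs are in Appendices A–C. Appendix D lists recurrent symbols.

## II. The perturbative treatment of the driven interface

### A. The model

We place the interface on $\mathbb Z^D$. The lattice takes the place of the momentum cutoff of Ref. [1]. With unit lattice constant, stiffness and mobility, the equation of motion is
$$
\partial_tz(x,t)=\nabla^2z(x,t)+h(t)+u\,g(x,z(x,t)),\qquad z(x,0)=0. \tag{1}
$$
The drive $h$ is bounded and continuous. We call it *symmetric* if $h(t+P/2)=-h(t)$ for some $P>0$. The main example is $h_0\cos\omega t$.

We write $\langle\cdot\rangle$ for the disorder average and $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. The disorder need not be Gaussian. We always assume (H), and sometimes (S):

- **(H)** The functions $g(x,\cdot)$ are independent copies of a stationary process with smooth paths and mean zero. The process and all its derivatives have finite moments of every order.
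- **(S)** The process $-g(x,-\,\cdot\,)$ has the same law as $g(x,\cdot)$.

Let $\Delta(z)=\langle g(x,z)g(x,0)\rangle$. The *Gaussian model* of Ref. [1] has Gaussian disorder with $\Delta(z)=e^{-z^2/\ell^2}$. It satisfies both assumptions.

The notation $f\lesssim t^{a+}$ means that $|f|\le C_\epsilon(1+t)^{a+\epsilon}$ for every $\epsilon>0$. Constants may depend on the order of the expansion and on the moment considered. We use the exponents
$$
\alpha=\frac{\max(4-D,0)}4,\qquad \sigma=\frac{\max(D-4,0)}2,\qquad \gamma_n=n\alpha-\sigma-1. \tag{2}
$$
Thus $\gamma_n=1-D/2$ for $D\ge4$, and $\gamma_n=n(4-D)/4-1$ for $D\le4$.

### B. Perturbation theory – low orders

The propagator is
$$
G(x,t)=\Theta(t)\int_k e^{\mathrm ik\cdot x-\lambda(k)t},\qquad \lambda(k)=2\sum_{a=1}^D(1-\cos k_a),
$$
where $\int_k$ is the normalised integral over $[-\pi,\pi]^D$. For large $t$ it satisfies $G(0,t)=(4\pi t)^{-D/2}[1+O(1/t)]$.

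With $Z(t)=\int_0^th$, we define the formal series
$$
z=Z+\sum_{n\ge1}u^n\zeta_n,\qquad v=\partial_t\langle z\rangle=h+\sum_{n\ge1}u^nv_n .
$$
Then $v_1=0$ and
$$
v_2(t)=\int_0^td\tau\,G(0,\tau)\,\Delta'[Z(t)-Z(t-\tau)]. \tag{3}
$$

If $Z$ has period $P$, put $\bar\Delta(y)=P^{-1}\int_0^P\Delta(y-Z(s))\,ds$. In the Gaussian model, $\bar\Delta$ is analytic, positive and decays at infinity, so it is not a polynomial. Hence, for nonconstant $Z$, none of the functions $\bar\Delta^{(m)}(Z(t))$ vanishes identically.

At large $\tau$, the factor $\Delta'$ in Eq. (3) may be replaced by its period average $\bar\Delta'(Z(t))$. So $v_2$ is unbounded for $D\le2$, as found in Ref. [1]. For $D\ge3$ it approaches a periodic function, and the deviation is asymptotically proportional to $\bar\Delta'(Z(t))\,t^{1-D/2}$.

For Gaussian disorder, $v_4$ contains
$$
\frac12\int_0^tds\,G(0,t-s)\,\Delta'''[Z(t)-Z(s)]\,
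\Big[\langle\zeta_1(t)^2\rangle-2\langle\zeta_1(t)\zeta_1(s)\rangle+\langle\zeta_1(s)^2\rangle\Big]. \tag{4}
$$
The first term is the "bush" graph of Ref. [1]. It grows like the squared width of the interface, which is logarithmic in $D=4$. The other two terms come from the trees $g''\zeta_1\zeta_2$ and $g'\zeta_3$. They combine with the bush into a mean square *increment*. This cancellation was missed in Ref. [1]. The next subsection controls all such cancellations at once.

### C. Higher orders at a prescribed mean trajectory

For a continuous trajectory $X(t)$, define formal series $\xi[X]=\sum u^n\xi_n[X]$ and $\Phi[X]=\sum u^n\Phi_n[X]$ by
$$
(\partial_t-\nabla^2)\xi=u\,g(x,X+\xi)-\Phi,\qquad \Phi(t)=u\langle g(x,X+\xi)\rangle,\qquad \xi(x,0)=0. \tag{5}
$$
Then $\langle\xi\rangle=0$, and $z=X+\xi[X]$ solves Eq. (1) precisely when
$$
\dot X=h+\Phi[X],\qquad X(0)=0. \tag{6}
$$
The lowest orders are $\Phi_1=0$ and
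$$
\Phi_2[X](t)=\int_0^tds\,G(0,t-s)\,\Delta'[X(t)-X(s)].
$$

A superscript $(l)$ denotes the $l$-th derivative with respect to $X$, in continuous directions $Y_1,\dots,Y_l$. Let $\tau_j=4^j$. We write $\operatorname{osc}_WY$ for the oscillation of $Y$ on an interval $W$.

**Proposition 1.** *Assume (H). The following statements hold for all $n\ge1$, $l\ge0$ and $p<\infty$, with constants independent of $X$, $Y_a$, $j$, $x$ and $t$.*

*(a) There is a decomposition $\Phi_n=\sum_{j\ge0}\Phi_{n,j}$ in which $\Phi_{n,j}[X](t)$ depends only on the increments of $X$ in $W_j=[t-n\tau_j,t]\cap[0,\infty)$, and*
$$
\big|\Phi^{(l)}_{n,j}[X](t;Y_1,\dots,Y_l)\big|\lesssim\tau_j^{\gamma_n+}\prod_{a=1}^l\operatorname{osc}_{W_j}Y_a. \tag{7}
$$
*If $\tau_j\ge(1+t)^{1+\epsilon}$, the factor $\tau_j^{\gamma_n+}$ may be replaced by $C_{r,\epsilon}\tau_j^{-r}$ for any $r$.*

*(b) There are functionals $\Phi^*_{n,j}$ of trajectories on the whole time axis that commute with time shifts and agree with $\Phi_{n,j}$ for $t\ge n\tau_j$. They depend only on the increments in $[t-n\tau_j,t]$ and obey (7) with this window. Under (S) they are odd in $X$.*

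*(c) The fluctuations satisfy*
$$
\|\xi_n^{(l)}[X](x,t;Y_1,\dots,Y_l)\|_p\lesssim t^{n\alpha+}\prod_{a=1}^l\sup_{[0,t]}|Y_a| .
$$
*For $D>4$, the factor $t^{n\alpha+}$ may be replaced by a constant.*

The proof is given in Appendices A and B. For $D\ge4$ the bounds (7) with $l=0$ are summable over $j$. Every $\Phi_n[X](t)$ is then bounded, uniformly in time and in the trajectory.

To return to the ordinary series, put $X_n=\langle\zeta_n\rangle$, so that $\dot X_n=v_n$. Inserting $X=Z+\sum u^nX_n$ into Eq. (6) gives
$$
v_N(t)=\sum_{l\ge0}\frac1{l!}\sum_{n_0+\dots+n_l=N}\ \sum_{j\ge0}\Phi^{(l)}_{n_0,j}[Z](t;X_{n_1},\dots,X_{n_l}), \tag{8}
$$
where all $n_a\ge2$.

### D. The regularity of the mean velocity for $D\ge4$

**Theorem 1.** *Assume (H) and (S), and let the drive be symmetric. For every $n$ there is a bounded function $v_n^*$ with $v_n^*(t+P/2)=-v_n^*(t)$ such that*
$$
v_n(t)-v_n^*(t)\lesssim
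\begin{cases}t^{(1-D/2)+},&D\ge4,\\[2pt] t^{(n(4-D)/4-1)+},&D\le3.\end{cases} \tag{9}
$$
*In particular, all orders of the mean velocity are regular for $D\ge4$. Moreover, $\|\zeta_n(x,t)\|_p\lesssim t^{n\alpha+}$ for all $p<\infty$, and these moments are bounded for $D>4$.*

*Proof.* Assume (9) for all $n<N$. The functions $X_n^*(t)=\int_0^tv_n^*$ are periodic and bounded. On a window $W_j\subset[0,t]$, the induction hypothesis therefore gives
$$
\operatorname{osc}_{W_j}X_n\lesssim
\begin{cases}\tau_j^{n\alpha+},& n\alpha<1,\\ \tau_j\,t^{(n\alpha-1)+},& n\alpha\ge1.\end{cases} \tag{10}
$$

*Case $\gamma_N<0$.* Only the first line of (10) occurs. Define $v_N^*$ by Eq. (8), with $\Phi^*$ and $X_n^*$ in place of $\Phi$ and $X_n$. By (7), the terms of scale $j$ in both $v_N$ and $v_N^*$ are $\lesssim\tau_j^{\gamma_N+}$. Hence $v_N^*$ is bounded, and the scales $\tau_j>t/2N$ contribute $\lesssim t^{\gamma_N+}$ to either series.

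The series $X^*=Z+\sum_{n<N}u^nX_n^*$ satisfies $X^*(t+P/2)=X^*(P/2)-X^*(t)$. Proposition 1(b) then gives $v_N^*(t+P/2)=-v_N^*(t)$.

For $\tau_j\le t/2N$, the window lies in $[t/2,t]$ and $\Phi_{n_0,j}=\Phi^*_{n_0,j}$. On this window $\operatorname{osc}(X_n-X_n^*)\lesssim\tau_jt^{\gamma_n+}$. Replace the arguments $X_n$ by $X_n^*$ one at a time. Each replacement costs at most
$$
\tau_j^{((N-n)\alpha-\sigma)+}\,t^{\gamma_n+}\lesssim t^{\gamma_N+}.
$$
There are $O(\log(2+t))$ such scales, so (9) follows.

*Case $\gamma_N\ge0$.* Here $D\le3$, and we set $v_N^*=0$. Let $T=(1+t)^{1+\epsilon}$. Scales $\tau_j\ge T$ are negligible by Proposition 1(a).

For $\tau_j<T$, a term of (8) that involves only the first line of (10) is $\lesssim\tau_j^{\gamma_N+}\lesssim T^{\gamma_N+}$. If the second line occurs, its factor $\tau_j$ cancels the factor $\tau_j^{-1}$ in (7), and the term is again $\lesssim T^{\gamma_N+}$. Since $\epsilon$ is arbitrary, (9) follows.

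Finally, (9) implies $X_n\lesssim t^{n\alpha+}$. For $D>4$ its right side is integrable, so $X_n$ is bounded. Expanding $z=X+\xi[X]$ as in Eq. (8) and applying Proposition 1(c) gives the bounds on $\zeta_n$. ∎

By Sec. II B, the exponent $1-D/2$ is attained already at second order. In $D=4$ the width of the interface does diverge [1], but this divergence never reaches the mean velocity.

### E. The failure of perturbation theory for $D\le3$

For $D\le2$ the second order is already unbounded. To show that the exponents in (9) are optimal, we add a height-independent random force.

**Theorem 2.** *Let $D\le3$ and $h=h_0\cos\omega t$ with $h_0\ne0$. Take Gaussian disorder with correlator $e^{-z^2/\ell^2}+b$, where $b\ge0$. If $m\ge2$ and $\gamma_{2m}>0$, then*
$$
\limsup_{t\to\infty}\,t^{-\gamma_{2m}}|v_{2m}(t)|>0
$$
*for all but at most $m-1$ values of $b$. In particular, for $D=3$ and all but at most two values of $b$, the sixth order reaches size $t^{1/2}$.*

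*Proof.* Write $g=g_0+\sqrt b\,f(x)$. Here $g_0$ is the Gaussian model, with correlator $\Delta$, and the $f(x)$ are independent standard normal variables. Then $v_{2m}$ is a polynomial in $b$.

The force $f$ alone produces the displacement $u\sqrt b\,\varphi$, where $\varphi=G*(\Theta f)$, and no mean velocity. Its increments have variance
$$
\mathcal B(t,s)=\langle[\varphi(x,t)-\varphi(x,s)]^2\rangle=\int_s^t\!\!\int_s^t ds_1ds_2\,G(0,s_1+s_2).
$$
The part of $v$ that is quadratic in $g_0$ is $u^2\langle\Phi_2[Z+u\sqrt b\,\varphi(x,\cdot)]\rangle$. So $v_{2m}$ has degree at most $m-1$ in $b$, with leading coefficient
$$
a_m(t)=\frac{2^{1-m}}{(m-1)!}\int_0^tds\,G(0,t-s)\,\mathcal B(t,s)^{m-1}\,\Delta^{(2m-1)}[Z(t)-Z(s)].
$$

Put $s=yt$. The weight $t^{1-\gamma_{2m}}G(0,t-s)\mathcal B(t,s)^{m-1}$ converges to a positive function of $y\in(0,1)$. Since $G(0,\tau)\le C\tau^{-D/2}$, we have $\mathcal B(t,yt)\le Ct^{2-D/2}(1-y)^2$. The weight is therefore dominated by the integrable function $C(1-y)^{2m-2-D/2}$, and it converges in $L^1(0,1)$.

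By the Riemann–Lebesgue lemma, the oscillating factor may be replaced by its period average. This gives
$$
a_m(t)=t^{\gamma_{2m}}\big[C_m\bar\Delta^{(2m-1)}(Z(t))+o(1)\big],\qquad C_m>0 .
$$
If $v_{2m}$ were $o(t^{\gamma_{2m}})$ for $m$ distinct values of $b$, Lagrange interpolation would give $a_m=o(t^{\gamma_{2m}})$. This contradicts the last formula. ∎

### F. Interfaces subject to an asymmetric driving force

Let $h$ have period $P$ and mean zero, but no further symmetry. The second-order drift is
$$
\bar v=\frac1P\int_0^Pdt\int_0^\infty d\tau\,G(0,\tau)\,\Delta'[Z(t)-Z(t-\tau)] .
$$

**Theorem 3.** *Consider the Gaussian model in $D\ge4$, and suppose that $\bar v\ne0$. Put $q=\lceil D/2\rceil-1$. Then $v_n$ is bounded for $n<2q+2$, while*
$$
v_{2q+2}(t)=\frac{\bar v^{\,q}\,\bar\Delta^{(q+1)}(Z(t))}{q!\,(4\pi)^{D/2}}\,\Lambda_D(t)+O(1)\qquad(t\to\infty), \tag{11}
$$
*where $\Lambda_D(t)=\log t$ for even $D$ and $\Lambda_D(t)=2\sqrt t$ for odd $D$.*

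*Proof.* Suppose that the orders below $N$ are bounded. Then $\operatorname{osc}_{W_j}X_n\le C\tau_j$ for $n<N$. By (7), a term of Eq. (8) with $l$ insertions is bounded by $\sum_j\tau_j^{(1-D/2+l)+}$. This sum converges for $l\le q-1$.

Since $N\ge2l+2$, induction shows that all orders $N<2q+2$ are bounded. For $N=2q+2$, the only term with $l=q$ is
$$
\frac1{q!}\int_0^td\tau\,G(0,\tau)\,\Delta^{(q+1)}[Z(t)-Z(t-\tau)]\,[X_2(t)-X_2(t-\tau)]^q .
$$
Equation (3) gives $X_2(t)-X_2(t-\tau)=\bar v\tau+O(\log(2+\tau))$. The error term contributes $O(1)$, because $q-1-D/2<-1$. The $O(1/\tau)$ correction to $G(0,\tau)$ also contributes $O(1)$.

The remaining weight $\tau^{q-D/2}$ equals $\tau^{-1}$ or $\tau^{-1/2}$. By Dirichlet's test, the part of $\Delta^{(q+1)}$ with zero mean in $\tau$ gives a bounded integral. Its mean gives Eq. (11). ∎

The hypothesis $\bar v\neq0$ is easily met. For $Z=a(\sin\omega t+\sin2\omega t)$, the period average of $[Z(t)-Z(t-\tau)]^3$ is $3a^3(\sin\omega\tau-\tfrac12\sin2\omega\tau)$. Expanding $\Delta'$ and integrating over $\tau$ yields
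$$
\bar v=\frac{18a^3\omega^3}{\ell^4}\int_k\frac1{[\lambda(k)^2+\omega^2][\lambda(k)^2+4\omega^2]}+O(a^5).
$$
Since $\bar v$ is analytic in $a$, it is nonzero outside a discrete set of amplitudes.

The divergence (11) comes from expanding around $Z$ while the interface drifts away from it. By Proposition 1, it is absent from the self-consistent equation (6).

## III. Validity of perturbation theory

Bounded coefficients do not by themselves imply that a series describes the dynamics. We now compare it with the exact solution of Eq. (1). This means the unique solution growing at most linearly in $x$ (Appendix C).

**Theorem 4.** *Assume (H), and fix $K>0$ with $K\alpha<1$. For every $B$ there is $M_0$ such that the following estimates hold for each $M\ge M_0$ and $p<\infty$, uniformly in $t\le u^{-K}$ as $u\to0$.*

*(a) Under the assumptions of Theorem 1,*
$$
\Big\|z-Z-\sum_{n\le M}u^n\zeta_n\Big\|_p+\Big|v-h-\sum_{n\le M}u^nv_n\Big|=O(u^B).
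$$

*(b) Let $D\ge4$ and let $h$ be any bounded continuous drive. Let $X$ solve $\dot X=h+\sum_{n\le M}u^n\Phi_n[X]$ with $X(0)=0$. Then*
$$
\Big\|z-X-\sum_{n\le M}u^n\xi_n[X]\Big\|_p+|v-\dot X|=O(u^B).
$$

The proof is in Appendix C. The equation in (b) has a unique solution by Picard iteration. Indeed, (7) shows that its right side is causal, bounded and Lipschitz in the supremum norm.

For $D\le3$, the condition on $K$ allows every power of $1/u$ below the roughening time $u^{-4/(4-D)}$ identified in Ref. [1]. For $D\ge4$ and a symmetric drive, Theorems 1 and 4 together give, for all $N$ and $K$,
$$
\sup_{t\le u^{-K}}\Big|v(t)-h(t)-\sum_{n\le N}u^nv_n(t)\Big|\le C_{N,K}\,u^{N+1}. \tag{12}
$$

## IV. Conclusions

For a symmetric drive, the mean velocity has a regular expansion in all dimensions $D\ge4$. This expansion is asymptotic to the exact velocity for times up to any power of $1/u$. An asymmetric drive can destroy regularity however large the dimension. For $D\ge4$, the expansion around the mean trajectory remains regular and accurate for every bounded drive.

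Some questions remain. We make no claim about convergence of the series, or about $t\to\infty$ at fixed $u$. Our upper bounds lose an arbitrarily small power of $t$. In $D=3$, Theorem 2 does not exclude that $b=0$ is one of the exceptional values.

## Appendix A: The multiscale estimate

Fix a small $\epsilon>0$. Put $\delta=2\alpha+\epsilon$ and $L_j=2^j$, so that $\tau_j=L_j^2$. We use the maximum norm on $\mathbb Z^D$. For a function of time, let
$$
|\eta|_j=\sup|\eta|+L_j^2\operatorname{Lip}\eta .
$$

### 1. Decomposition of the propagator

Choose a smooth function $0\le\chi\le1$ on $\mathbb R^D\times\mathbb R$, even in $x$. Let it equal one for $|x|,|t|\le\frac12$ and vanish unless $|x|,|t|\le1$. Put
$$
\chi_j=\chi(x/L_j,t/L_j^2),\qquad G_{\le j}=\chi_jG,\qquad G_j=G_{\le j}-G_{\le j-1}\quad(j\ge1).
$$
We need two bounds. The spatial Fourier transform of $G_j$ satisfies, for every $r$,
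$$
|\hat G_j(k,\cdot)|_j\le C_r(1+L_j|k|)^{-r}. \tag{A1}
$$
For a bounded function $c$ of time alone,
$$
|G_{\le j}*c|_j\le CL_j^2\sup|c|. \tag{A2}
$$

Integration by parts in the Fourier representation of $G$ gives the usual heat kernel estimate
$$
|\partial_t^a\nabla^bG|\le C(1+|x|+\sqrt t)^{-D-|b|-2a}\qquad(t>0).
$$
On the support of $G_j$ we have $|x|+\sqrt t\ge L_j/4$, so $|\partial_t^a\nabla^bG_j|\le CL_j^{-D-|b|-2a}$. Also, $G_j$ is continuous at $t=0$. Summation by parts gives (A1).

The function $\sum_xG_{\le j}(x,t)$ lies in $[0,1]$ and is supported in $[0,L_j^2]$. It jumps at $t=0$, and for $t>0$ its derivative is $\sum_xG\,(\partial_t+\nabla^2)\chi_j=O(L_j^{-2})$. Its total variation is therefore bounded, which gives (A2).

### 2. The effective force

Let $\vartheta(t)$ be either $\Theta(t)$ or the constant one. For a background field $\phi(x,t)$, define formal series in $u$ by
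$$
F_j[\phi]=\vartheta\,u\,g\big(x,X+\phi+G_{\le j}*F_j[\phi]\big)-c_j(t),\qquad\langle F_j[0]\rangle=0. \tag{A3}
$$
The series $c_j$ is deterministic and independent of $\phi$. The second condition determines it order by order. With $c_{-1}=0$, put
$$
\xi_{\le j}[\phi]=G_{\le j}*F_j[\phi],\qquad \Phi_{(j)}=c_j-c_{j-1}=\sum_nu^n\Phi_{n,j}.
$$

We write $F_j^{n,m}(x,t;\phi_1,\dots,\phi_m)$ for the $m$-th derivative at $\phi=0$ of the coefficient of $u^n$. The same notation is used for other functionals. Three properties follow from (A3).

*Finite range.* By induction on $n$, the quantities $F_j^{n,m}(x,t)$ and $\xi_{\le j}^{n,m}(x,t)$ involve $g$, $X$ and the $\phi_a$ only at points $(y,s)$ with
$$
|y-x|\le nL_j,\qquad t-nL_j^2\le s\le t .
$$
They are integrals of $\phi_1\otimes\dots\otimes\phi_m$ against random measures whose total masses have all moments. For $j=0$, these moments are bounded uniformly in $X$ and $t$.

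*Lattice symmetry.* The law of $F_j$ is covariant under translations and under $x\to-x$.

*Shift symmetry.* For a constant $a$, the force $F_j[a]$ equals $F_j[0]$ computed with the disorder $g(x,\cdot+a)$. This disorder has the same law, so
$$
\langle F_j[a]\rangle=0. \tag{A4}
$$
Likewise, $c_j$ is unchanged by $X\to X+a$. We may differentiate (A4) in $a$, because (H) and Sobolev's inequality bound all moments of the local suprema of $g$ and its derivatives.

For $j\ge1$, put
$$
w_j[\phi]=G_j*F_j[\phi]-G_{\le j-1}*\Phi_{(j)}.
$$
Then $F_j[\phi]+\Phi_{(j)}$ solves the first equation of (A3) at scale $j-1$, with background $\phi+w_j[\phi]$. Formal solutions are unique, so
$$
F_j[\phi]+\Phi_{(j)}=F_{j-1}[\phi+w_j[\phi]],\qquad
\xi_{\le j}[\phi]=w_j[\phi]+\xi_{\le j-1}[\phi+w_j[\phi]]. \tag{A5}
$$
Define the increments $I_0=F_0+\Phi_{(0)}$ and $I_j[\phi]=F_{j-1}[\phi+w_j[\phi]]-F_{j-1}[\phi]$. Then
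$$
F_j=\sum_{i\le j}(I_i-\Phi_{(i)}),\qquad\Phi_{(j)}=\langle I_j[0]\rangle. \tag{A6}
$$

### 3. Power counting

A *test function* is a deterministic field $\phi(y,s)=e^{\mathrm ik\cdot y}\eta(s)$ with $k\in[-\pi,\pi]^D$. Its norm is $(1+L_j|k|)^r|\eta|_j$, which increases with $j$.

For a random field $f$ that is multilinear in $m$ test functions, write $f=O_j(A)$ if the following holds. For every $p<\infty$ there are $C$ and $r$, independent of $j$, $X$ and $t$, such that
$$
\Big\|\sum_x\psi(x)f(x,t;\phi_1,\dots,\phi_m)\Big\|_p\le CA\prod_{a=1}^m(1+L_j|k_a|)^r|\eta_a|_j
$$
for every deterministic $\psi$ supported in a cube of side $L_j$ with $|\psi|\le L_j^{-D}$. Enlarging the cube by a fixed factor changes only $C$.

**Lemma.** *For all $n\ge1$ and $m\ge0$,*
$$
F_j^{n,m}-\langle F_j^{n,m}\rangle=O_j(L_j^{n\delta-2-\sigma}), \tag{A7}
$$
$$
\langle F_j^{n,m}\rangle=O_j(L_j^{n\delta-2}), \tag{A8}
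$$
$$
|\Phi_{n,j}|\le CL_j^{n\delta-2-2\sigma}. \tag{A9}
$$

*Proof.* We use induction on $n$, for all $m$ and $j$ simultaneously.

**Step 1: a single scale.** We first prove (A9), together with
$$
I_j^{n,m}-\langle I_j^{n,m}\rangle=O_j(L_j^{n\delta-2-\sigma}),\qquad\langle I_j^{n,m}\rangle=O_j(L_j^{n\delta-2}). \tag{A10}
$$
For $j=0$ these are the moment bounds noted above. For $j\ge1$ and $n=1$, the increment vanishes. Otherwise, the chain rule writes $I_j^{n,m}$ as a sum of boundedly many terms
$$
F_{j-1}^{n_0,m_0+q}\big(x,t;\boldsymbol\phi_0,\,w_j^{n_1,m_1}(\boldsymbol\phi_1),\dots,w_j^{n_q,m_q}(\boldsymbol\phi_q)\big).
$$
Here $q\ge1$, the orders $n_b\ge1$ add up to $n$, and the lists $\boldsymbol\phi_b$ partition the test functions. Every $n_b$ is smaller than $n$.

Fix $t$ and $\psi$. By finite range, the source $F_j^{n_b,m_b}$ inside $w_j$ may be restricted to a cube $Q$ of side $CL_j$ and a time interval $J$ of length $CL_j^2$. After this restriction,
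$$
G_j*F_j^{n_b,m_b}(y,s)=L_j^{D-2}\int_k\int_Jds'\,\big[e^{\mathrm ik\cdot y}\hat G_j(k,s-s')\big]\,A_b(k,s'), \tag{A11}
$$
$$
A_b(k,s')=L_j^{2-D}\sum_{y'\in Q}e^{-\mathrm ik\cdot y'}F_j^{n_b,m_b}(y',s';\boldsymbol\phi_b).
$$
The bracket in (A11) is a deterministic test function. By (A1), its norm has a bounded integral against $L_j^{D-2}\int_k\int_Jds'$, for every $r$.

The other part of $w_j$, namely $-G_{\le j-1}*\Phi_{n_b,j}$, occurs only for $m_b=0$. By (A2) and the induction hypothesis, it is a test function of bounded norm times the number $A_b=L_j^{n_b\delta-2\sigma}$.

Let $A_0$ be $L_j^2\sum_x\psi(x)F_{j-1}^{n_0,m_0+q}$, evaluated on $\boldsymbol\phi_0$ and these deterministic test functions. Then $L_j^2\sum_x\psi I_j^{n,m}$ is a sum of integrals of products $A_0A_1\cdots A_q$. Apart from the norms of the test functions, the induction hypothesis gives
$$
\|A_b-\langle A_b\rangle\|_p\le CL_j^{n_b\delta-\sigma},\qquad|\langle A_b\rangle|\le CL_j^{n_b\delta}.
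$$
If $b\ge1$ and $m_b=0$, then $|\langle A_b\rangle|\le CL_j^{n_b\delta-2\sigma}$, because $\langle F_j[0]\rangle=0$.

Split each $A_b$ into its mean and its centred part, and expand the product. Every nondeterministic term contains a centred factor. The inequalities of Hölder and Minkowski now give (A10).

Now let $m=0$ and take the average. Terms with exactly one centred factor vanish. Terms with at least two gain a factor $L_j^{-2\sigma}$. The term with none contains $\langle A_1\rangle$ and gains the same factor. Since $\langle I_j^{n,0}\rangle=\Phi_{n,j}$ is independent of $x$, this proves (A9).

**Step 2: fluctuations.** Let $i\le j$. Divide the cube supporting $\psi$ into $(L_j/L_i)^D$ cubes $Q$ of side $L_i$. Then
$$
\sum_x\psi\,(I_i^{n,m}-\langle I_i^{n,m}\rangle)=(L_i/L_j)^D\sum_QS_Q .
$$
The variables $S_Q$ are centred. By (A10), $\|S_Q\|_p\le CL_i^{n\delta-2-\sigma}$ times the norms of the test functions. By finite range, they split into boundedly many families of independent variables.

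For $N$ independent centred variables and $p\ge2$, the Marcinkiewicz–Zygmund inequality gives $\|\sum S_Q\|_p\le C_p\sqrt N\max\|S_Q\|_p$. So scale $i$ contributes at most
$$
C\,L_j^{-D/2}L_i^{\,n\delta-2-\sigma+D/2}.
$$
The exponent of $L_i$ equals $n\delta-2\alpha\ge\epsilon$. The sum over $i\le j$ is dominated by its last term, and (A6) gives (A7).

**Step 3: averages.** For $m=0$, (A8) holds by definition. Let $m\ge1$, fix $t$, and put
$$
\mu_i(\phi_1,\dots,\phi_m)=\langle I_i^{n,m}(0,t;\phi_1,\dots,\phi_m)\rangle .
$$
On test functions, the average at site $x$ is $e^{\mathrm i(k_1+\dots+k_m)\cdot x}\mu_i$. Choose $\psi$ to cancel this phase. Then (A10) becomes a bound on $\mu_i$ itself.

Only values in $\mathcal R=\{|y|\le nL_i,\ t-nL_i^2\le s\le t\}$ enter $\mu_i$. Let $N_i(\phi)$ be the infimum of $\int(1+L_i|k|)^r|\eta_k|_i\,|\nu|(dk)$ over all representations $\phi=\int e^{\mathrm ik\cdot y}\eta_k(s)\,\nu(dk)$ valid on $\mathcal R$. Multilinearity gives
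$$
|\mu_i(\phi_1,\dots,\phi_m)|\le CL_i^{n\delta-2}\prod_aN_i(\phi_a). \tag{A12}
$$

Decompose each test function as $\phi=\eta(t)+\mathrm i\eta(t)\,k\cdot y+\phi^{\rm rem}$, where
$$
\phi^{\rm rem}=-\eta(t)(k\cdot y)^2\int_0^1(1-\theta)e^{\mathrm i\theta k\cdot y}d\theta+e^{\mathrm ik\cdot y}[\eta(s)-\eta(t)].
$$
Multiplying a monomial in $y$ of degree $d$ by a smooth cutoff and taking its Fourier transform shows that it has $N_i\le CL_i^d$. On the time window of $\mathcal R$, we have $|\eta(s)-\eta(t)|\le nL_i^2\operatorname{Lip}\eta$. So, for $i\le j$, the three parts of $\phi$ have $N_i$ at most $C(1+L_j|k|)^{r+2}|\eta|_j$ times
$$
1,\qquad L_i/L_j,\qquad (L_i/L_j)^2,
$$
respectively.

Expand $\mu_i$ in these parts. The term in which all arguments are constant vanishes by (A4). The terms with one linear argument and all others constant vanish by the symmetry $y\to-y$. Every remaining term carries a factor $(L_i/L_j)^2$ or smaller. Thus (A6) and (A12) bound $\langle F_j^{n,m}\rangle$ by
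$$
C\sum_{i\le j}L_i^{n\delta-2}(L_i/L_j)^2\le CL_j^{n\delta-2}
$$
times the norms of the test functions. This proves (A8). ∎

### 4. The displacement

We claim the pointwise bounds
$$
\|\xi_{\le j}^{n,m}(x,t)\|_p\le CL_j^{n\delta},\qquad
\|\xi_{\le j}^{n,0}(x,t)-\xi_{\le j-1}^{n,0}(x,t)\|_p\le CL_j^{n\delta-\sigma}, \tag{A13}
$$
where the first is multiplied by the norms of the test functions.

By (A11), (A2) and the Lemma, $w_j^{n,m}(x,t)$ has moments $O(L_j^{n\delta})$. For $m=0$ there is an extra factor $L_j^{-\sigma}$.

By (A5), the rest of the increment is $\xi_{\le j-1}[\phi+w_j]-\xi_{\le j-1}[\phi]$. Treat it as in Step 1, with $A_0$ replaced by the value of $\xi_{\le j-1}^{n_0,m_0+q}$ at $(x,t)$. Induction on $n$ and Hölder's inequality give the same bounds as for $w_j$. Summing over scales proves (A13).

### 5. Derivatives with respect to the trajectory

Replace $X$ by $X+\sum_as_aY_a$, where $\sup|Y_a|\le1$ and the $s_a$ are commuting formal variables with $s_a^2=0$. All quantities then take values in a fixed finite-dimensional algebra.

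The bare force becomes a finite Taylor polynomial in the $s_a$. It is still independent from site to site and stationary in $\phi$, and its moments are bounded uniformly in time. These are the only properties of the force used above, so the proofs apply unchanged. Taking the coefficient of $s_1\cdots s_l$ extends (A9) and (A13) to the $l$-th derivatives, with a factor $\prod_a\sup|Y_a|$.

## Appendix B: Removal of the cutoff

Take $\vartheta=\Theta$. With $G$ in place of $G_{\le j}$, Eq. (A3) at $\phi=0$ is Eq. (5).

Each coefficient of order $n$ is a finite sum of tree integrals, in which some subtrees are replaced by their averages. A tree has at most $n$ propagators. Replace $G_{\le j}$ by $G$ in one propagator at a time. By Hölder's inequality, the coefficients of $c_j$ and $\xi_{\le j}[0]$, and their derivatives in $X$, change in $\|\cdot\|_p$ by at most
$$
C(1+t)^{n-1}\int_0^tds\sum_x|G-G_{\le j}|(x,s)\ \prod_a\sup_{[0,t]}|Y_a| .
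$$

The kernel $G(\cdot,s)$ is the law of a simple random walk, whose $2r$-th moment is at most $C_r(1+s)^r$. The integral is therefore at most $C_r\,t\,[(1+t)/\tau_j]^r$. For $\tau_j\ge(1+t)^{1+\epsilon}$, the total error is smaller than any power of $1/\tau_j$. This proves $\Phi_n=\sum_j\Phi_{n,j}$ and the last assertion of Proposition 1(a).

The bound (7) is (A9), extended as in Sec. A 5. By finite range and shift symmetry, $\Phi_{n,j}$ depends only on increments in $W_j$. We may therefore subtract a constant from each $Y_a$ and extend it by constants outside $W_j$. This replaces its supremum by its oscillation.

The choice $\vartheta=1$ defines $\Phi^*_{n,j}$. Finite range shows that it agrees with $\Phi_{n,j}$ for $t\ge n\tau_j$. Under (S), oddness follows from the substitution $g(x,z)\to-g(x,-z)$, $X\to-X$ in (A3). This proves part (b).

For part (c), use the first bound of (A13) at the first scale with $\tau_j\ge(1+t)^{1+\epsilon}$. For $D>4$, choose $n\epsilon<\sigma$ and sum the second bound over all scales. ∎

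## Appendix C: Comparison with the exact solution

### 1. Existence and a crude bound

The variables
$$
\Xi_m=\sup_{x,y}\frac{|g^{(m)}(x,y)|}{(1+|x|+|y|)^{1/2}}
$$
have all moments. To see this, bound a high power of the supremum by a sum over sites and unit intervals of $y$.

For $T\ge1$, let $\mathcal N=\sup_{x,\,t\le T}|z|/(T+|x|)$. If $\mathcal N$ is finite and $u\le1$, Duhamel's formula gives $\mathcal N\le C+C\Xi_0\sqrt{T(1+\mathcal N)}$. Hence
$$
|z(x,t)|\le C(1+\Xi_0^2T)(T+|x|),\qquad t\le T. \tag{C1}
$$
This bound also holds when $g$ is set to zero outside a finite box. Letting the box grow and using the Arzelà–Ascoli theorem gives a solution of Eq. (1).

For uniqueness, consider two solutions on $|x|\le R$. By (C1), the force has Lipschitz constant $O(R^{1/2})$ over their range. Iterating the integral equation of order $R$ times bounds their difference at a fixed site by $CR\,(CR^{1/2}T)^{R}/R!$, which tends to zero.

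Uniqueness implies translation invariance in law. In particular, $v=h+u\langle g(0,z(0,t))\rangle$.

### 2. Proof of Theorem 4

Put $T=u^{-K}$. Let $(V,\varphi_n)$ be $(Z,\zeta_n)$ in case (a), and $(X,\xi_n[X])$ in case (b). Define $f_n$ by the formal identity
$$
s\,g\Big(x,V+\sum_is^i\varphi_i\Big)=\sum_ns^nf_n .
$$
In both cases, $U=V+\sum_{n\le M}u^n\varphi_n$ satisfies
$$
(\partial_t-\nabla^2)U=h+\sum_{n\le M}u^nf_n,\qquad U(x,0)=0. \tag{C2}
$$

Let $\varphi_n'$ be the derivative of $\varphi_n$ under the shift $g\to g(x,\cdot+a)$, at $a=0$. Put $\Psi=1+\sum_{n\le M}u^n\varphi_n'$. This derivative corresponds to one extra direction $Y\equiv1$ in Proposition 1(c). Thus all moments of $\varphi_n$ and $\varphi'_n$ are $\lesssim T^{n\alpha+}$ for $t\le T$. Their equations of motion give the same bound for their time derivatives, and hence for their suprema over unit time intervals.

Set
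$$
\rho=u^{(1-K\alpha)/3},\qquad R=\lceil T^2\rceil,\qquad H=u^{-3K-1}.
$$
Let $\Omega$ be the event that, for all $|x|\le R+1$, $t\le T$, $n\le M$, $m\le M+2$ and $|y|\le H$,
$$
u^n(|\varphi_n|+|\varphi_n'|)\le\rho^n,\qquad|z|\le H,\qquad u|g^{(m)}(x,y)|\le\rho .
$$
The numbers of sites and unit intervals involved are polynomial in $1/u$. By (C1) and Markov's inequality with high moments, the complement of $\Omega$ has probability $O(u^r)$ for every $r$.

On $\Omega$, apply Taylor's theorem in $s\in[0,1]$ to $su\,g(x,V+\sum_{n\le M}s^nu^n\varphi_n)$ and to its derivative in $a$. For $|x|\le R$ and $t\le T$, this gives
$$
(\partial_t-\nabla^2)U-h-ug(x,U)=O(\rho^{M+1}),
$$
$$
(\partial_t-\nabla^2)\Psi-ug'(x,U)\Psi=O(\rho^{M+1}).
$$
For small $u$ we also have $\frac12\le\Psi\le2$. So $\Psi$ is a positive approximate solution of the linearised equation.

Put $\beta=\rho^{M/2}$, and take $M$ so large that $\beta T^2\le1$ and $\beta T\le u^B$. The fields $U^\pm=U\pm\beta t\Psi$ satisfy
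$$
(\partial_t-\nabla^2)U^\pm-h-ug(x,U^\pm)=\pm\beta\Psi+O(\rho^{M+1})+O(\rho\beta^2T^2).
$$
For small $u$ the first term dominates. Hence $U^+$ is a supersolution and $U^-$ a subsolution in the box.

Let $d$ be the positive part of $z-U^+$, or of $U^--z$. Since $u|g'|\le1$ over the relevant heights,
$$
d(x,t)\le\int_0^tds\sum_{y\sim x}d(y,s)\qquad(|x|\le R),
$$
where the sum runs over nearest neighbours. Iterating $R$ times gives $d(0,t)\le CH(2DT)^R/R!$. This is smaller than every power of $u$.

On $\Omega$ we therefore have, at $x=0$,
$$
z-U=O(u^B),\qquad ug(0,z)-\sum_{n\le M}u^nf_n=O(u^B).
$$
All moments of these two quantities are at most polynomial in $1/u$. By the Cauchy–Schwarz inequality, the complement of $\Omega$ contributes less than any power of $u$. Finally, $\langle f_n\rangle$ equals $v_n$ in case (a) and $\Phi_n[X]$ in case (b). Translation invariance completes the proof. ∎

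## Appendix D: List of recurrent symbols

| Symbol | Quantity | Reference |
|---|---|---|
| $z,\ h,\ u,\ g$ | profile, drive, disorder strength, random force | Eq. (1) |
| $\alpha,\ \sigma,\ \gamma_n$ | scaling exponents | Eq. (2) |
| $Z,\ \zeta_n,\ v_n$ | free solution, displacement and velocity coefficients | Sec. II B |
| $\Delta,\ \bar\Delta$ | correlator and its period average | Secs. II A, II B |
| $X,\ \xi,\ \Phi$ | mean trajectory, fluctuation, mean disorder force | Eqs. (5), (6) |
| $\bar v$ | second-order drift | Sec. II F |
| $L_j,\ \tau_j$ | length and time of scale $j$ | Appendix A |
| $F_j,\ I_j$ | effective force and its increment | Eqs. (A3), (A6) |
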